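\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Sp}{{\rm Sp}}

\begin{document}

\title{Thin monodromy in $\Sp(4)$ by ping-pong on orthants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Brav and Thomas that seven
hypergeometric groups in $\Sp(4,\ZZ)$ split as free or amalgamated products
and are thin. After one change of coordinates, the same for all seven groups,
the ping-pong tables are orthants. The only thing left to check is that the
Chebyshev polynomials of two $2\times 2$ matrices have non-negative entries.
\end{abstract}

\maketitle

\section{Introduction}

A Zariski dense subgroup of $\Sp(4,\ZZ)$ is called \emph{thin} if it has
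infinite index. The problem of deciding which monodromy groups are thin is
surveyed by Sarnak (\cite{sarnak}). In real rank $2$, the basic examples are
the fourteen hypergeometric groups with a maximally unipotent generator, which
come from families of Calabi-Yau threefolds over
$\PP^1\setminus\{0,1,\infty\}$ (\cite{doranmorgan}). Seven of them are thin, by
Brav-Thomas (\cite{bravthomas}). The other seven have finite index, by
Singh-Venkataramana (\cite{singhvenkataramana}) and Singh (\cite{singh}).

In the present paper we reprove the first of these results. Following
\cite{chenyangyui,bravthomas}, we write the groups as
$\Gamma=\langle R,T\rangle$, where
\[
U=\begin{pmatrix}1&1&0&0\\0&1&0&0\\d&d&1&0\\0&-k&-1&1\end{pmatrix},\qquad
T=\begin{pmatrix}1&0&0&0\\0&1&0&1\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad R=TU.
\]
These matrices preserve the form
$\omega(v,w)=v_1w_3+v_2w_4-v_3w_1-v_4w_2$. The table at the end of this section
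gives the seven pairs $(d,k)$, each with a number $N\in\{4,5,6,\infty\}$.

\begin{theorem}[Brav-Thomas]\label{main}
If $N=5$ or $N=\infty$, then $R$ has order $N$ and
$\Gamma=\langle R\rangle\ast\langle T\rangle$. If $N=4$ or $N=6$, then $R^N=-I$
and $\Gamma=\langle R\rangle\ast_{\{\pm I\}}\langle -I,T\rangle$. In all seven
cases $\Gamma$ has a free subgroup of finite index and is thin in
$\Sp(4,\ZZ)$.
\end{theorem}

The original proof plays ping-pong between $R$ and $T$, on the translates of
two cones built from $\log U$. It requires the signs of the entries of many
$4\times4$ rational matrices (seventeen matrices for the case $N=5$), together
with growth estimates when $R$ has infinite order. Filip-Fougeron
(\cite{filipfougeron}) use similar cones for an infinite family containing two
of the seven groups, and Bajpai-Dona-Nitsche (\cite{bdn}) construct cones by
computer for further groups. Filip (\cite{filip}) obtains the thinness of all
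seven from Hodge theory and Anosov representations.

We keep from \cite{bravthomas} the plan of playing ping-pong in $\RR^4$ with a
two-dimensional example as guide, but we play it between $R$ and $U$. In
suitable coordinates each of these matrices advances a three-term recurrence in
$\RR^2$. The tables are then sign patterns, visibly disjoint, and one formula
describes all powers of both generators. This gives, in the next section, the
following statement.

\begin{itemize}
\item[$(\ast)$] The image $\overline\Gamma$ of $\Gamma$ in ${\rm PGL}(4,\RR)$
has the presentation $\langle R,U\mid R^N\rangle$, with no relation if
$N=\infty$. If $N$ is finite, then $R^N=(-1)^{N+1}I$ in $\Gamma$.
\end{itemize}

Theorem \ref{main} follows from $(\ast)$ by standard arguments, which we
include. Since $U=T^{-1}R$, we also have
$\overline\Gamma=\langle R,T\mid R^N\rangle$. For $N=5,\infty$ the relation
holds in $\Gamma$, so $\Gamma$ has the same presentation. For $N=4,6$, the
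amalgamated product $G=\langle r,t\mid r^{2N},[r^N,t]\rangle$ maps onto
$\Gamma$ by $r\mapsto R$, $t\mapsto T$. The kernel of $G\to\overline\Gamma$ is
$\{1,r^N\}$, and $r^N\mapsto-I$, so $G\cong\Gamma$. This proves the splittings.
If $N=\infty$, then $\Gamma$ is free. Otherwise the presentation exhibits
$\Gamma$ as a semidirect product, in which the finite group $\langle R\rangle$
cyclically permutes the generators of the free group on $R^jTR^{-j}$,
$0\le j<N$.

For thinness, note that $T$ and $v\mapsto v+v_3e_1$ generate a copy of $\ZZ^2$
in $\Sp(4,\ZZ)$. Every subgroup of finite index in $\Sp(4,\ZZ)$ therefore
contains a copy of $\ZZ^2$ and is not free. Hence $\Gamma$ has infinite index.

Zariski density is due to Beukers-Heckman (\cite{beukersheckman}), but the
usual argument for groups containing transvections takes only a few lines here.
Identify ${\rm Sym}^2\RR^4$ with $\mathfrak{sp}(4,\RR)$ by letting $a\cdot b$
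act as $v\mapsto\omega(a,v)b+\omega(b,v)a$, so that
$[a\cdot a,b\cdot b]=4\omega(a,b)\,a\cdot b$. For $n\geq0$ we have
$U^nTU^{-n}=I+\frac12h_n\cdot h_n$, where
\[
h_n=U^ne_2=\Bigl(n,\ 1,\ d\tbinom{n+1}{2},\ -kn-d\tbinom{n+1}{3}\Bigr).
\]
So the Lie algebra of the Zariski closure contains each $h_n\cdot h_n$. Since
$\omega(h_i,h_j)=\omega(e_2,h_{j-i})<0$ for $i<j$, it contains each
$h_i\cdot h_j$. The coordinates of $h_n$ have degrees $1,0,2,3$ in $n$, so the
$h_n$ span $\RR^4$, and the Lie algebra is all of $\mathfrak{sp}(4,\RR)$.

The case $N=5$ is the monodromy group of the mirror quintic. Brav and Thomas
deduce from its splitting that, on a smooth quintic threefold, the spherical
twist along $\mathcal O$ and tensoring with $\mathcal O(1)$ generate a dihedral
Artin group. Their deduction applies unchanged, and we do not repeat it.

In the table, the eigenvalues of $R$ are $\exp(2\pi ia_j)$.

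\medskip

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}\hline
\multicolumn{5}{|c|}{The seven}\\ \hline
$(a_1,a_2,a_3,a_4)$&$d$&$k$&$N$&Splitting\\ \hline
$(\frac15,\frac25,\frac35,\frac45)$&5&5&5&$\ZZ\ast\ZZ/5\ZZ$\\ \hline
$(\frac18,\frac38,\frac58,\frac78)$&2&4&4&
$(\ZZ\times\ZZ/2\ZZ)\ast_{\ZZ/2\ZZ}\ZZ/8\ZZ$\\ \hline
$(\frac1{12},\frac5{12},\frac7{12},\frac{11}{12})$&1&4&6&
$(\ZZ\times\ZZ/2\ZZ)\ast_{\ZZ/2\ZZ}\ZZ/12\ZZ$\\ \hline
$(\frac12,\frac12,\frac12,\frac12)$&16&8&$\infty$&$\ZZ\ast\ZZ$\\ \hline
$(\frac13,\frac12,\frac12,\frac23)$&12&7&$\infty$&$\ZZ\ast\ZZ$\\ \hline
$(\frac14,\frac12,\frac12,\frac34)$&8&6&$\infty$&$\ZZ\ast\ZZ$\\ \hline
$(\frac16,\frac12,\frac12,\frac56)$&4&5&$\infty$&$\ZZ\ast\ZZ$\\ \hline
\end{tabular}
\end{center}

\section{Ping-pong}

We start in ${\rm SL}(2)$, with the maps $U(x,y)=(y,2y-x)$ and
$R(x,y)=(y,-y-x)$. The first moves a pair of consecutive terms along an
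arithmetic progression, which changes sign at most once. Its non-zero powers
therefore take $\{xy<0\}$ into $\{xy>0\}$. The second moves a pair along the
periodic sequence $x,y,-x-y,x,y,\dots$, so $R$ and $R^2$ take $\{xy>0\}$ into
$\{xy<0\}$. Ping-pong gives $\langle R,U\rangle=\ZZ/3\ZZ\ast\ZZ$. Such sign
arguments are classical for the modular group and its relatives; see for
instance \cite{alperin}.

The same argument works when $x$ and $y$ are vectors. For a real $m\times m$
matrix $A$, put
\[
C(A)=\begin{pmatrix}0&I\\-I&A\end{pmatrix},
\]
and define the Chebyshev matrices $S_n=S_n(A)$, for $n\in\ZZ$, by
\[
S_0=0,\qquad S_1=I,\qquad S_{n+1}+S_{n-1}=AS_n.
\]
Then $S_{-n}=-S_n$, and induction in both directions from $n=0$ gives
\begin{equation}\label{powers}
C(A)^n=\begin{pmatrix}-S_{n-1}&S_n\\-S_n&S_{n+1}\end{pmatrix}.
\end{equation}

Inequalities for matrices and vectors are meant entrywise. We say that $A$ has
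\emph{type $\infty$} if $S_n\ge0$ for all $n\ge0$. For an integer $N\ge2$, we
say that $A$ has \emph{type $N$} if $S_n\geq0$ for $0\le n\le N$, and
$S_{N-1}=I$, $S_N=0$.

\begin{theorem}\label{pingpong}
Let $L$ and $M$ be $m\times m$ matrices of types $\infty$ and $N$, where
$2\le N\le\infty$, and let $U=C(L)$, $R=C(-M)$. If $N$ is finite, then
$R^N=(-1)^{N+1}I$. The image of $\langle R,U\rangle$ in ${\rm PGL}(2m,\RR)$ has
the presentation $\langle R,U\mid R^N\rangle$.
\end{theorem}

\begin{proof}
The tables are the disjoint sets
\[
X=\{\pm(x,y): x,y>0\},\qquad Y=\{\pm(-x,y):x,y>0\},
\]
where $x,y\in\RR^m$. They are exchanged by the involution $D(x,y)=(-x,y)$.
By \eqref{powers},
\[
C(A)^nD=\begin{pmatrix}S_{n-1}&S_n\\S_n&S_{n+1}\end{pmatrix},\qquad
-C(A)^{-n}D=\begin{pmatrix}S_{n+1}&S_n\\S_n&S_{n-1}\end{pmatrix}.
\]
If $A$ has type $N$ and $0<n<N$, both matrices are non-negative. Being
invertible, they have no zero row, so they take $X$ into $X$. Thus
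$C(A)^nY\subseteq X$ for $0<|n|<N$. We apply this to $L$ and to $M$. Since
$R=-DC(M)D$, we get
\[
U^nY\subseteq X\quad(n\ne0),\qquad R^nX\subseteq Y\quad(0<|n|<N).
\]
If $N$ is finite, then $S_{N+1}(M)=-I$, so $C(M)^N=-I$ by \eqref{powers}, and
$R^N=(-1)^{N+1}I$.

Finally, take a non-trivial element of the abstract free product
$\langle R,U\mid R^N\rangle$. After conjugation by a high power of $U$, it has
the form
\[
U^{p_0}R^{n_1}U^{p_1}\cdots R^{n_l}U^{p_l},\qquad
l\ge0,\quad p_i\ne0,\quad 0<|n_i|<N.
\]
The corresponding matrix takes $Y$ into $X$, so it is not a scalar.
\end{proof}

\section*{Examples in $\Sp(4)$}

We return to the matrices $U,T,R$ of the introduction. For $v\in\RR^4$ let
$\phi(v)=(v_1,\,-\frac k2v_1-v_4)$. We have
\begin{align*}
Uv&=(v_1+v_2,\ v_2,\ v_3+dv_1+dv_2,\ v_4-kv_2-v_3),\\
U^{-1}v&=(v_1-v_2,\ v_2,\ v_3-dv_1,\ v_4+kv_2+v_3-dv_1),
\end{align*}
and hence
\[
\phi(Uv)+\phi(U^{-1}v)=L\phi(v),\qquad
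L=\begin{pmatrix}2&0\\d&2\end{pmatrix}.
\]
As new coordinates on $\RR^4$ we take
\[
x=\phi(v),\qquad
y=\phi(Uv)=\bigl(v_1+v_2,\ \tfrac k2(v_2-v_1)+v_3-v_4\bigr).
\]
These are indeed coordinates, since they determine $v_1,v_4,v_2,v_3$ in turn.

The identity for $L$, applied to $Uv$, says that $U(x,y)=(y,Ly-x)$. The map $T$
adds $v_4$ to $v_2$, so it fixes $x$ and adds $v_4(1,\frac k2)$ to $y$. As
$v_4=-\frac k2x_1-x_2$, this means that
\[
T(x,y)=(x,\,y-Kx),\qquad K=\begin{pmatrix}k/2&1\\k^2/4&k/2\end{pmatrix}.
\]
Composing, we find $R(x,y)=(y,(L-K)y-x)$. In the new coordinates, therefore,
\[
U=C(L),\qquad R=C(-M),\qquad
M=K-L=\begin{pmatrix}k/2-2&1\\k^2/4-d&k/2-2\end{pmatrix}.
\]

For any matrix $E$ with $E^2=0$, the recurrence gives
\begin{equation}\label{unipotent}
S_n(2I+E)=nI+\tbinom{n+1}{3}E\qquad(n\geq0).
\end{equation}
Thus $L$ has type $\infty$. By Theorem \ref{pingpong}, statement $(\ast)$ is
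proved once we know that $M$ has type $N$, and we now check this.

\section*{Cases $(d,k)=(5,5),\ (2,4),\ (1,4)$}

Here $M\geq0$, and the whole sequence $S_n(M)$ can be read off from the
quadratic equation satisfied by $M$:

\medskip

\begin{center}
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{|c|c|c|l|}\hline
$(d,k)$&$M$&$M^2$&$S_0,S_1,\dots,S_N$\\ \hline
$(5,5)$&$\left(\begin{smallmatrix}1/2&1\\5/4&1/2\end{smallmatrix}\right)$
&$M+I$&$0,\ I,\ M,\ M,\ I,\ 0$\\ \hline
$(2,4)$&$\left(\begin{smallmatrix}0&1\\2&0\end{smallmatrix}\right)$
&$2I$&$0,\ I,\ M,\ I,\ 0$\\ \hline
$(1,4)$&$\left(\begin{smallmatrix}0&1\\3&0\end{smallmatrix}\right)$
&$3I$&$0,\ I,\ M,\ 2I,\ M,\ I,\ 0$\\ \hline
\end{tabular}
\end{center}

\medskip

\noindent So $M$ has type $5$, $4$ and $6$ respectively.

\section*{Cases $(d,k)=(16,8),\ (12,7),\ (8,6),\ (4,5)$}

Here $d=4k-16$. Setting $\rho=4-k/2\geq0$, we have
\[
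M=\begin{pmatrix}2-\rho&1\\\rho^2&2-\rho\end{pmatrix}.
\]
If $k=8$, then $\rho=0$, and $M$ has type $\infty$ by \eqref{unipotent}.
Otherwise $M$ has eigenvectors $(1,\rho)$ and $(1,-\rho)$, with eigenvalues
$\lambda=2$ and $\mu=k-6$. Since $S_n(M)$ is a polynomial in $M$,
\begin{equation}\label{spectral}
S_n(M)=\frac{S_n(\lambda)}2\begin{pmatrix}1&1/\rho\\\rho&1\end{pmatrix}
+\frac{S_n(\mu)}2\begin{pmatrix}1&-1/\rho\\-\rho&1\end{pmatrix}.
\end{equation}
This is non-negative exactly when $S_n(\lambda)\ge|S_n(\mu)|$. Now $S_n(2)=n$,
while for $\mu=1,0,-1$ the sequence $S_n(\mu)$ repeats the block
\[
0,1,1,0,-1,-1,\qquad\quad 0,1,0,-1,\qquad\quad 0,1,-1
\]
respectively. So $M$ has type $\infty$. This completes the proof of
Theorem \ref{main}.

\section{Reasons for the choice of coordinates}

Nothing in this section is needed for Theorem \ref{main}.

By a theorem of Levelt (\cite{beukersheckman}, Th.~3.5), $R$ and $U$ can be
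written simultaneously as companion matrices, so that they advance two scalar
recurrences of order four. Both characteristic polynomials are reciprocal. This
suggests passing to $R+R^{-1}$ and $U+U^{-1}$, and so to recurrences of order
two for vectors, where the argument for ${\rm SL}(2)$ can be imitated.

The constant $k/2$ in $\phi$ can be replaced by any $s$. This leaves $L$
unchanged and gives
\[
M=\begin{pmatrix}s-2&1\\s(k-s)-d&k-s-2\end{pmatrix}.
\]
We need $M\ge0$, and $s=k/2$ maximises both the lower left entry and the
smaller diagonal entry.

For $s=2$, the three matrices $M$ of finite type are familiar. Two of them are
$2I$ minus the Cartan matrices of $B_2$ and $G_2$, and the third is the
adjacency matrix of the diagram $A_4$ folded in half. In each case $N$ is the
Coxeter number. The behaviour of Chebyshev polynomials on such matrices is well
known (see \cite{erdmannschroll}). Their positivity is also used for
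representations of Coxeter groups over fusion rings
(\cite{eliasheng,hengparis}), and Theorem \ref{pingpong} is in the same spirit.

\begin{remark}
The proof of $(\ast)$ does not use that $d$ and $k$ are integers. Let
$0\le\theta<\psi<\pi$, put $\lambda=2\cos\theta$ and $\mu=2\cos\psi$, and take
$d=(\lambda+2)(\mu+2)$ and $k=\lambda+\mu+4$. Then $R$ has eigenvalues
$-e^{\pm i\theta}$, $-e^{\pm i\psi}$, and \eqref{spectral} holds with
$\rho=(\lambda-\mu)/2$. Write $F(t)=S_n(2\cos t)=\sin nt/\sin t$.

If $\theta=0$, then $|F(\psi)|\le n=F(0)$ for $n\geq0$, so $M$ has type
$\infty$.

Suppose next that $\theta=\pi/N$ and $\psi=j\pi/N$, with $j$ odd and $1<j<N$.
Then $S_{N-1}(M)=I$ and $S_N(M)=0$, so $M$ has type $N$ provided that
$|F(\psi)|\le F(\theta)$ for $0<n<N$. By the symmetries $n\mapsto N-n$ and
$\psi\mapsto\pi-\psi$, we may assume that $n\le N/2$ and
$\theta\le\psi\le\pi/2$. On $(0,\pi/n)$ the function
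$F(t)=\sum_{q=0}^{n-1}\cos((n-1-2q)t)$ is positive and non-increasing, which
settles the case $\psi<\pi/n$. If $\psi\geq\pi/n$, then
\[
|F(\psi)|\le\frac1{\sin\psi}\le\frac1{\sin(\pi/2n)}=F(\pi/2n)\le F(\theta).
\]
Thus $(\ast)$ holds for all the parameters
\[
\bigl(a,\tfrac12,\tfrac12,1-a\bigr),\quad 0<a<\tfrac12,\qquad\text{and}\qquad
\bigl(\tfrac{N-j}{2N},\tfrac{N-1}{2N},\tfrac{N+1}{2N},\tfrac{N+j}{2N}\bigr).
\]
These families were singled out by Filip (\cite{filip}) on Hodge-theoretic
grounds. For $j=3$ we recover the presentation found by Filip-Fougeron
(\cite{filipfougeron}).
\end{remark}

\end{document}
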